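\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,enumitem}

\newcommand{\gkat}{\mathtt{GKAT}}
\newcommand{\kat}{\mathtt{KAT}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\Ph}{\mathsf{Ph}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\fin}{\mathsf{end}}
\newcommand{\sem}[1]{\llbracket{#1}\rrbracket}

\begin{document}
\title{Inclusion in Guarded Kleene Algebra with Tests is not finitely axiomatisable by laws of KAT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{GKAT inclusion is not finitely axiomatisable by laws of KAT}
\institute{}
\maketitle

\begin{abstract}
Guarded Kleene Algebra with Tests ($\gkat$) is the while-program fragment of Kleene Algebra with Tests ($\kat$). Rooduijn, Kozen and Silva gave a complete cyclic proof system for its language inclusions, and asked whether it leads to a complete ordered-algebraic axiomatisation. We prove that no finite axiomatisation of this kind has every $\kat$ as a model. For each $k$ we give a valid inclusion between two programs, each with a single loop, that does not follow from the quasi-inequations of size at most $k$ that hold in all $\kat$s. This remains so when all valid $\gkat$-equations are added as axioms. We also show that the inclusion problem is $\mathsf{NLOGSPACE}$-complete.
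\end{abstract}

\section{Introduction}

Guarded Kleene Algebra with Tests ($\gkat$) is obtained from Kleene Algebra with Tests ($\kat$)~\cite{Kozen97} by allowing choice and iteration only in the form of conditionals and while loops~\cite{KozenTseng08,Smolka20}. For $\kat$, finitely many quasi-equations suffice to prove every inclusion that holds in the language model~\cite{KozenSmith96}. They define what it means for an algebra to be `a $\kat$'.

A corresponding definition of `a $\gkat$' has been sought since the work of Smolka et al.~\cite{Smolka20}. Their complete axiomatisation of equivalence, like the variant in~\cite{Schmid21}, uses a uniqueness scheme for arbitrarily large systems of equations, with a side condition that is not preserved by substitution. Other completeness theorems change the language, by restricting it to skip-free programs~\cite{Kappe23} or extending it with non-local control flow~\cite{CFGKAT26}. Ten Cate \& Kapp\'e~\cite{tenCate25} show that finitely many operations cannot generate the whole deterministic part of $\kat$, but this says nothing about the laws of the operations that $\gkat$ does have.

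Rooduijn, Kozen \& Silva~\cite{RKS24} propose to axiomatise \emph{inclusion} instead. A loop can then be described as a least fixed point, without side conditions:
\[
e g +_b f \leq g \quad\Longrightarrow\quad e^{(b)} f \leq g .
\]
Building on~\cite{DasPous17}, they give a sound and complete cyclic proof system $\mathsf{SGKAT}$ for inclusion. Their main open question is whether its proofs can be translated into some ordered-algebraic axiomatisation, as was done for Kleene Algebra in~\cite{Das18}.

We show that no finite axiomatisation can serve this purpose, provided that every $\kat$ is to count as a $\gkat$. This proviso is natural for a fragment of $\kat$, and the axioms envisaged in~\cite{RKS24} satisfy it.

Our counterexamples are pairs of loops that apply the same affine maps to a counter, starting from different values. The inclusion holds because the difference of the two counters stays in a certain multiplicative group. A while loop has only one exit, and as a result a program can keep track of either counter but not of both. Somewhere in a derivation a rule must therefore pass from one counter to the other. We show that such a rule has to be large.

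\subsubsection{Outline}
\begin{itemize}
\item Section~\ref{sec:prelim} introduces runs of expressions and the rules we consider.
\item Section~\ref{sec:example} defines the inequalities $e_k \leq f_k$.
\item Section~\ref{sec:journeys} studies how an arbitrary expression behaves on long inputs.
\item Section~\ref{sec:critical} defines \emph{critical} inequalities. These include $e_k \leq f_k$, but no valid equation.
\item Section~\ref{sec:rules} shows that a small rule with a critical conclusion has a critical premiss.
\item Section~\ref{sec:main} derives the main theorem and determines the complexity of inclusion.
\end{itemize}

\subsubsection{Our contributions}
\begin{itemize}
\item Non-axiomatisability: $\kat$-sound rules of bounded size do not prove all valid inclusions, even from all valid equations (Theorem~\ref{thm:main}). Since every consequence of the uniqueness scheme is a valid equation, adding that scheme does not help.
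\item Classes of algebras: every class that contains all $\kat$s and is defined by finitely many universal sentences has a member refuting a valid inclusion (Corollary~\ref{cor:main}).
\item Complexity: the $\mathsf{NLOGSPACE}$ bound of~\cite{RKS24} is optimal (Proposition~\ref{prop:nl}), which answers a second question from that paper.
\end{itemize}
We draw on three earlier ideas. Periodic counterexamples to finite \emph{equational} bases go back to Redko~\cite{Redko64} and Conway~\cite{Conway71}. The limitations of single-exit loops are exploited in~\cite{KozenTseng08,Schmid21}. Reading premisses as rewrite rules is the closure construction for Kleene Algebra with hypotheses~\cite{Doumane19}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Syntax and semantics}
Tests $b$ are Boolean combinations of primitive tests, and expressions are given by
\[
e,f ::= b \mid p \mid e \cdot f \mid e +_b f \mid e^{(b)} .
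\]
We use one primitive program $p$ and two primitive tests. The set $\At$ of atoms then has four elements, three of which we call $\alpha$, $\beta$ and $\omega$. A guarded string $\gamma_0 p \gamma_1 \cdots p \gamma_n$ is written as the word $\gamma_0 \gamma_1 \cdots \gamma_n$. With $K \diamond K' := \{v \gamma w : v\gamma \in K,\ \gamma w \in K'\}$, and powers taken with respect to $\diamond$, the language semantics is
\begin{gather*}
\sem{b} = \{\gamma : \gamma \leq b\}, \qquad \sem{p} = \At\,\At, \qquad \sem{e \cdot f} = \sem{e} \diamond \sem{f},\\
\sem{e +_b f} = \sem{b \cdot e} \cup \sem{\overline b \cdot f}, \qquad
\sem{e^{(b)}} = \textstyle\bigcup_{n \geq 0} \sem{b \cdot e}^n \diamond \sem{\overline b}.
\end{gather*}
We call the elements of $\sem{e}$ the \emph{traces} of $e$. The inequality $e \leq f$ is \emph{valid} if $\sem{e} \subseteq \sem{f}$.

In a $\kat$, we interpret $e +_b f$ as $be + \overline b f$ and $e^{(b)}$ as $(be)^*\overline b$. A $\kat$ is \emph{$*$-continuous} if $xy^*z = \sup_n xy^nz$ for all $x,y,z$. The sets of guarded strings form a $*$-continuous $\kat$.

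\subsection{Runs}
We identify an expression with its syntax tree, whose leaves are tests and occurrences of $p$, keeping sequential composition distinct from conjunction. Its \emph{points} are its nodes and an extra point $\fin$. Following the function $\mathsf{tail}$ of~\cite{RKS24}, each node $n$ has a continuation $\nxt(n)$. This is $\fin$ for the root, the second factor for the first factor of a product, and the loop node for the body of a loop. Every other node inherits the continuation of its parent.

A \emph{run} on a word of atoms starts at the root and at the first position. Its \emph{configuration} is the pair of the current point and the current atom. It proceeds as follows.
\begin{itemize}
\item At a test it moves to the continuation if the atom satisfies the test, and fails otherwise.
\item At $p$ it \emph{consumes} the atom, and moves to the continuation and the next position.
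\item At a product it moves to the first factor, and at a conditional to the branch selected by the atom.
\item At a loop it moves to the body if the atom satisfies the guard, and to the continuation otherwise.
\end{itemize}
A word is a trace exactly when its run reaches $\fin$ at the last position. The last atom is thus not consumed, and no trace is a proper prefix of another.

Let $c$ be a configuration with atom $\alpha$, and let $v\alpha$ be a word beginning with $\alpha$. We write $c \cdot v$ for the configuration in which the run from $c$ on $v\alpha$ arrives at the last position, if it does. We call $c$ \emph{cyclic} if $c \cdot \alpha^i = c$ for some $i>0$, and call the corresponding run the \emph{$\alpha$-cycle} of $c$.

\begin{lemma}
\label{lem:loop}
For every cyclic $c$ there is a loop node $L(c)$ such that the $\alpha$-cycle of $c$ visits $L(c)$ and stays in its subtree. A run from $c$ stays in this subtree until it meets a configuration $(L(c),\gamma)$ with $\gamma \neq \alpha$. If it reaches a cyclic $c'$ before that, then $L(c')$ lies in the subtree. If $L(c')=L(c)$, then $c' \cdot \alpha^i = c$ for some $i$.
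\end{lemma}
\begin{proof}
Let $L(c)$ be the root of the smallest subtree containing the cycle. Within the subtree of a product or conditional, a run never returns to the root or to a child that it has left. So $L(c)$ is a loop node on the cycle, and $\alpha$ satisfies its guard. The subtree of a loop node can only be left from that node, on an atom falsifying the guard. In particular the $\alpha$-cycle of $c'$ cannot leave it. Finally, only one $\alpha$-cycle passes through $(L(c),\alpha)$. \qed
\end{proof}

\subsection{Rules}
A \emph{term} is an expression built from program variables and test variables. A \emph{rule} is a quasi-inequation
\[
l_1 \leq r_1, \ \ldots,\ l_n \leq r_n \ \Longrightarrow\ s \leq t \qquad (n \geq 0)
\]
between terms. Equations are treated as pairs of inequalities. The \emph{size} of a rule is the total number of points of its $2n+2$ terms. A rule is \emph{$\kat$-sound} if it holds in every $*$-continuous $\kat$. This includes all rules that hold in every $\kat$, such as transitivity, monotonicity and the least fixed point rule.

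\begin{definition}[Derivability]
We write $\vdash_k e \leq f$ if there is a finite sequence of inequalities ending in $e \leq f$, each of which either has two sides with the same language, or follows from earlier ones by an instance of a $\kat$-sound rule of size at most $k$.
\end{definition}
Clearly every derivable inequality is valid.

Fix an instance of a rule. We use the same letter for a term and its instance. A \emph{string} is a guarded string $\pi = \gamma_0 X_1 \gamma_1 \cdots X_n \gamma_n$ with atoms from $\At$ and the program variables of the rule as actions. Let $G(s)$ be the set of strings denoted by the term $s$ when only its test variables are instantiated.

A \emph{realisation} of $\pi$ replaces each $\gamma_{i-1}X_i\gamma_i$ by a trace from $\gamma_{i-1}$ to $\gamma_i$ of the expression substituted for $X_i$. These traces are its \emph{calls}, and the positions of the $\gamma_i$ are its \emph{cuts}. The traces of $s$ are the realisations of strings in $G(s)$. The run on a trace determines the string, which we call its \emph{parse}. At each cut the run visits an \emph{outer point}, that is, a point of the term itself. The sequence of calls and outer points between them depends only on the atoms at the cuts.

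\begin{lemma}
\label{lem:closure}
Suppose the rule is $\kat$-sound. Let $\mathcal S \supseteq G(t)$ be a set of strings such that for every premiss $l \leq r$ and all strings $\pi,\pi'$,
\[
\pi \diamond G(r) \diamond \pi' \subseteq \mathcal S \quad\text{implies}\quad \pi \diamond G(l) \diamond \pi' \subseteq \mathcal S .
\]
Then $G(s) \subseteq \mathcal S$.
\end{lemma}
\begin{proof}
For sets of strings, put $K \preceq K'$ if $\pi \diamond K' \diamond \pi' \subseteq \mathcal S$ implies $\pi \diamond K \diamond \pi' \subseteq \mathcal S$ for all $\pi,\pi'$. This preorder contains $\subseteq$ and is compatible with $\diamond$ and with arbitrary unions. The quotient by the induced equivalence is therefore a $*$-continuous $\kat$ ordered by $\preceq$, whose tests are the classes of sets of atoms. The premisses hold in it, so $G(s) \preceq G(t)$. Now let $\pi$ and $\pi'$ range over atoms. \qed
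\end{proof}

\section{The inequalities $e_k \leq f_k$}
\label{sec:example}

Fix $k \geq 1$, an odd number $m > 34k$, and, by Dirichlet's theorem, a prime $q > 3m^4$ with $q \equiv 1 \pmod m$. Let $g \in \mathbb F_q$ have multiplicative order $m$, and let $H$ be the group it generates. Then $-1 \notin H$, and the elements of $H$ sum to $0$. Hence for $\delta \neq 0$ the set $x + \delta H$ has $m$ elements and \emph{mean} $x$. We will often use that affine bijections preserve means.

Words act on $\mathbb F_q$ from the right: $x \cdot \beta := gx$, and $x \cdot \gamma := x+1$ for every other atom $\gamma$. Each word acts as an affine bijection with slope in $H$. Therefore
\[
y - x \in H \quad\text{implies}\quad y \cdot w - x \cdot w \in H .
\]
Write $[x]$ for the representative of $x$ in $\{0,\ldots,q-1\}$. All words in the following sets fix $0$:
\begin{align*}
E &:= \{\alpha^q\} \cup \{\alpha^i \beta \alpha^{2q-[gi]} : 0 \leq i < q\},\\
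F &:= \{\alpha^q\} \cup \{\alpha^i \beta \alpha^{q-[gi]} : 0 \leq i < q\}.
\end{align*}
Every finite prefix-free set of non-empty words is the language of a \emph{decision tree}: branch on the current atom, and then fail, succeed, or execute $p$ followed by a smaller decision tree. Let $\hat e$ and $\hat f$ be decision trees with
\[
\sem{\hat e} = E\,\At, \qquad \sem{\hat f} = F\,(\At \setminus \{\omega\}) \cup \{\alpha^{[h]}\omega : h \in H\},
\]
and define
\[
e_k := \alpha \cdot p \cdot \hat e^{\,(\overline\omega)}, \qquad\qquad f_k := \hat f^{\,(\overline\omega)} .
\]

\begin{lemma}
\label{lem:valid}
The inequality $e_k \leq f_k$ is valid.
\end{lemma}
\begin{proof}
Let $w\omega$ be a trace of $e_k$. Then $(-1) \cdot w = 0$, so $0 \cdot w \in H$. Moreover, each $\beta$ in $w$ is followed by $\alpha^{q+1}$. Suppose that $f_k$ is at its loop node after consuming a prefix $v$ of $w$ with $0 \cdot v = 0$. If the remaining word is $\alpha^i\omega$ with $i<q$, then $i \in H$ and $f_k$ accepts. Otherwise the remaining word begins with some $v' \in F$. Since $0 \cdot vv' = 0 \notin H$, the atom after $v'$ is not $\omega$. So $f_k$ returns to its loop node, and we repeat the argument. \qed
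\end{proof}

\section{Journeys}
\label{sec:journeys}

Fix a finite set $\mathcal E$ of expressions containing $e_k$ and $f_k$. It will eventually consist of the expressions in a supposed derivation. Let $N := q \cdot n!$, where $n$ bounds their numbers of points. For these expressions $c \cdot \alpha^N$ is cyclic whenever it is defined, and $c \cdot \alpha^N = c$ for cyclic $c$. In particular, no trace ends in $\alpha^{N+1}$.

\begin{lemma}
\label{lem:colours}
There is a set $J \subseteq \mathbb F_q$ of size $m+1$ such that the sets
\[
\Phi_\kappa := \{(\xi\kappa-1)h : \xi \in J,\ h \in H\} \qquad (\kappa \in H)
\]
are pairwise disjoint.
\end{lemma}
\begin{proof}
Choose the elements one by one. A new element $\xi$ must differ from the earlier ones. It must also avoid the equations $(\xi\kappa-1)h = \xi'\kappa'-1$, where $\kappa \neq \kappa'$ and $\xi'$ is either $\xi$ or an earlier element. Each equation has at most one solution, so at most $m+m^3+m^4<q$ values are excluded. \qed
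\end{proof}

We build inputs in three layers. By a \emph{bottom component} of a finite automaton we mean a strongly connected component without outgoing transitions. Undefined transitions lead to a sink.

\begin{definition}[Blocks and tours]
A \emph{block of type} $\tau \in H$ is a word $\alpha^i\beta\alpha^j$ with $i,j \geq N$ such that $i \in J\tau$ and $gi+j=0$ in $\mathbb F_q$. A \emph{chain of type} $\tau$ is a non-empty sequence of blocks of types $\tau,g\tau,g^2\tau,\ldots$. The \emph{chain automaton} of an expression has a transition $(c,\tau) \to (c \cdot B, g\tau)$ for each block $B$ of type $\tau$. A \emph{tour} is a chain, of type $\tau$ say, that leads from every state $(c,\tau)$ into a bottom component, for every expression in $\mathcal E$.
\end{definition}

Tours of every type exist: treat the finitely many starting states in turn, each time extending the chain built so far. A chain extending a tour is again a tour. So is the result of appending $\alpha^N$ to the last block of a tour.

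Every block acts as $x \mapsto gx$. It thus fixes $0$ and sends $-d$ to $-gd$. We refer to $d \in H$ as an \emph{offset}.

\begin{definition}[Journeys]
The \emph{colour} of a tour of type $\tau$ at offset $d$ is $\tau/d$. A \emph{journey} is a finite sequence of tours. For $\emptyset \neq C \subseteq H$, it is a \emph{$C$-journey from $d$} if each of its tours has its colour in $C$, where the offset starts at $d$ and is multiplied by $g$ after each block.

The \emph{$C$-automaton} of an expression has a transition $(c,d) \to (c \cdot \theta, g^nd)$ for each tour $\theta$ with $n$ blocks whose colour at $d$ lies in $C$. A \emph{$C$-class} is a bottom component other than the sink. A $C$-journey from $d$ is \emph{$C$-generic} if it leads from every state $(c,d)$ into a bottom component, for every expression in $\mathcal E$.
\end{definition}

Generic journeys exist for the same reason as tours, and they stay generic when extended by $C$-journeys. The purpose of colours is the following. If we follow the value $-d$ along a tour of colour $\kappa$, then its value at the position of each $\beta$ lies in $\Phi_\kappa$. Indeed, $-d+\xi\tau = (\xi\kappa-1)d$, and the ratio of type to offset is constant along a chain.

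\begin{definition}[Frames]
A \emph{frame} consists of atoms $\gamma,\gamma'$ and values $x,y \in \mathbb F_q$ with $y-x \in H$. Relative to a frame we consider runs that start with the atom $\gamma$, and use the following terms.
\begin{itemize}
\item After a word $w$ has been consumed, the \emph{centre} is $x \cdot w$ and the \emph{phase} is $y \cdot w$.
\item A trace from $\gamma$ to $\gamma'$ is \emph{framed}. A configuration is \emph{live} if the run on some framed trace meets it.
\item $A(c)$ is the set of affine maps of the words consumed by runs from the root to $c$, and $\Ph(c) := \{\varphi(y) : \varphi \in A(c)\}$.
\item An expression is \emph{narrow} if $|\Ph(\fin,\gamma')| \leq m$.
\end{itemize}
\end{definition}

If a run leads from $c$ to $c'$ while consuming $v$, then
\begin{equation}
\label{eq:flow}
\Ph(c) \cdot v \subseteq \Ph(c') .
\end{equation}
So $|\Ph(c)|$ never decreases along a run, and in a narrow expression it is at most $m$ for live $c$. We call $c$ \emph{full} if $|\Ph(c)| = m$.

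A state $(c,d)$ of a $C$-automaton is \emph{proper} if $c$ is live, some run reaches $c$ with centre $-d$ and phase $0$, and $\Ph(c) \subseteq -d+H$. By~\eqref{eq:flow} and strong connectivity, if one state of a class is proper then all are, and likewise for fullness. We may thus speak of proper classes and full classes.

A \emph{spin} of a cyclic configuration $c$ \emph{about} $z$ is a word $v$ of slope $g$ that fixes $z$, such that $c \cdot v = c$ by a run within the subtree of $L(c)$.

The next lemma says that an expression keeps track of either the centre or the phase. In the second case it forgets the offset, and so it cannot tell the colours apart.

\begin{lemma}
\label{lem:dichotomy}
Let $\mathcal K$ be a proper $C$-class of a narrow expression in $\mathcal E$, where $|C|>m/2$.
\begin{enumerate}[label=(\roman*)]
\item If $\mathcal K$ is full, then for some $(c,d) \in \mathcal K$ there is a spin of $c$ about $-d$.
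\item If $\mathcal K$ is not full, then $c \cdot B = c$ for some $(c,d) \in \mathcal K$ and some block $B$. Moreover, the set of configurations occurring in $\mathcal K$ is closed under \emph{all} tours.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(c_0,d_0) \in \mathcal K$, and let $\theta$ be a tour of colour $\kappa \in C$ at $d_0$. It leads from $c_0$ into a bottom component $K$ of the chain automaton. As extensions of $\theta$ are tours of the same colour,
\begin{equation}
\label{eq:transfer}
(c,\tau) \in K \quad\text{implies}\quad (c,\tau/\kappa) \in \mathcal K .
\end{equation}
All configurations in $K$ are cyclic. Choose $(c,\tau) \in K$ such that the subtree of $L := L(c)$ is as small as possible.

There is a block $B$ of type $\tau$ on which the run from $c$ avoids $(L,\beta)$. Otherwise $(L,\beta)$ would be live and would have all $m+1$ elements of $J\tau$ among its phases. By Lemma~\ref{lem:loop} and minimality, $L(c \cdot B) = L$ and $c \cdot B\alpha^i = c$ for some $i$. By~\eqref{eq:flow}, the map $z \mapsto gz+i$ of $B\alpha^i$ permutes $\Ph(c)$. If $\mathcal K$ is full, it fixes the mean $-\tau/\kappa$ of $\Ph(c)$, which proves (i).

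Suppose $\mathcal K$ is not full. The map has one fixed point, and all its other orbits have size $m$. Since $0 \in \Ph(c)$, the fixed point is $0$. So $q$ divides $i$, and $B\alpha^i$ is itself a block of type $\tau$. This proves the first claim of (ii) and shows that $(c,g\tau) \in K$. Repeating the argument gives $(c,\tau') \in K$ for all $\tau' \in H$. By~\eqref{eq:transfer}, we have $(c,d) \in \mathcal K$ for all $d \in H$.

Since $K$ is a bottom component, some tour $\theta'$ leads from $c$ to $c_0 \cdot \theta$: take any tour and extend it within $K$. Its colour lies in $C$ for $|C|$ offsets. Hence $c_0 \cdot \theta$ occurs in $\mathcal K$ with at least $|C|$ different offsets. Every state of $\mathcal K$ has a predecessor in $\mathcal K$, so the same holds for every configuration $c'$ occurring in $\mathcal K$.

Finally, an arbitrary tour $\theta''$ has its colour in $C$ for $|C|$ offsets. As $|C|>m/2$, one of these occurs with $c'$ in $\mathcal K$. So $c' \cdot \theta''$ is defined and occurs in $\mathcal K$. \qed
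\end{proof}

\section{Critical inequalities}
\label{sec:critical}

An inequality is critical if, along all journeys, its left side keeps track of the centre and its right side keeps track of the phase.

\begin{definition}[Criticality]
A valid inequality $s \leq t$ with $s,t \in \mathcal E$ is \emph{critical} if there are a frame $(\gamma,\gamma',x,y)$ and a word $u$ with $y \cdot u = 0$ such that:
\begin{enumerate}[label=(C\arabic*),leftmargin=3em]
\item $t$ is narrow, and hence so is $s$;
\item for every journey $V$, the word $uV\alpha$ is a prefix of a framed trace of $s$;
\item the configuration $c$ of $s$ after $u$ satisfies $\Ph(c) = x \cdot u + H$;
\item for no journey $V$ is the configuration of $t$ after $uV$ full.
\end{enumerate}
In (C3) and (C4) the current atom is taken to be $\alpha$.
\end{definition}

\begin{lemma}
\label{lem:iscritical}
The inequality $e_k \leq f_k$ is critical.
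\end{lemma}
\begin{proof}
Take the frame $(\alpha,\omega,-1,0)$ and $u := \alpha^q$. Every iteration of $f_k$ starts at phase $0$. So its framed traces end at a phase in $H$, which gives (C1). Each node of $\hat f$ determines the word consumed in the current iteration, and hence the phase, which gives (C4). Condition (C2) holds because in a journey any two occurrences of $\beta$ are separated by $\alpha^{2q}$. For (C3), the words $\alpha(\beta\alpha^{2q})^n\alpha^{q-1}$ all lead $e_k$ to the same configuration, with phases $-1+g^n$. \qed
\end{proof}

\begin{lemma}
\label{lem:equations}
If $\sem{s} = \sem{t}$, then $s \leq t$ is not critical.
\end{lemma}
\begin{proof}
Suppose it is, and let $Y$ be the set of final phases of the framed traces. By (C1), (C3) and~\eqref{eq:flow}, every framed trace beginning with $u\alpha$ has a final centre $x'$ with $x'+H = Y$. So all these traces have the same final centre. It also follows, using (C2), that after $u$ and an $H$-generic journey $t$ is in a proper $H$-class. By (C4) this class is not full.

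Lemma~\ref{lem:dichotomy}(ii) gives a journey $V$ and a block $B$ such that $t$ has the same live configuration after $uV$ as after $uVB$. Completing both to framed traces with the same suffix, we find $x \cdot uV = x \cdot uVB = g(x \cdot uV)$. Hence $x \cdot uV = 0 = y \cdot uV$, contradicting $x \neq y$. \qed
\end{proof}

\section{Small rules}
\label{sec:rules}

Throughout this section we fix an instance of a $\kat$-sound rule of size at most $k$, all of whose sides lie in $\mathcal E$. We assume that its premisses are valid and not critical, and that its conclusion $s \leq t$ is critical. We aim for a contradiction with Lemma~\ref{lem:closure}. To that end we define a \emph{mark} that some string of $G(s)$ has, that no string of $G(t)$ has, and that survives rewriting by the premisses.

\subsection{Values that the rule can observe}

Let $o$ be an outer point of a term in the rule. If the run from $(o,\alpha)$ on $\alpha\alpha\cdots$ reaches a cyclic configuration $c$, we put $L_o := L(c)$. We call the configurations $(o,\beta)$ and $(L_o,\beta)$ \emph{watched}. There are at most $2k$ of them.

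\begin{definition}
A value $z \in \mathbb F_q$ is \emph{special} if, for some watched configuration $c$ and some initial atom, one of the following holds.
\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item There are $x,y$ with $y-x \in H$ such that $y$ has at most $m$ images under $A(c)$, and $A(c)$ contains all $m$ maps with slope in $H$ that send $x$ to $z$.
\item $A(c)$ has at least two elements, and there is an $x$ that they all send to $z$.
\end{enumerate}
A value $z$ is \emph{risky} if there is a premiss $l \leq r$ such that $r$ is narrow in some frame with both atoms $\alpha$, and $r$ has traces $\alpha^n\alpha$ and $\alpha^i\beta\alpha^j\alpha$ with $i \geq 1$, where the second has a cut at $\beta$, and $z-i+n = gz+j$.
\end{definition}
The last equation says that the two traces send $z-i$ to the same value.

\begin{lemma}
\label{lem:count}
At most $16k$ values are special, and at most $km$ are risky.
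\end{lemma}
\begin{proof}
Fix a watched configuration and one of the four initial atoms. Two distinct affine maps agree on at most one argument, so (S2) holds for at most one $z$. Suppose (S1) holds for both $(x,y,z)$ and $(x',y',z')$. We cannot have both $y=x'$ and $y'=x$, because $-1 \notin H$. Say $y \neq x'$. The images of $y$ include the $m$-element sets $z+H$ and $z'+(y-x')H$. These sets are thus equal, and taking means gives $z=z'$. This proves the first bound.

For the second, fix $r$ and an outer point visited at $\beta$. By determinism, $r$ determines $n$ and the outer point determines $j$. If $r$ is narrow with initial phase $y$, the final phases $g(y+i)+j$ take at most $m$ values. So there are at most $m$ possibilities for $i$ modulo $q$, and each determines $z$. \qed
\end{proof}

Let $C_0$ be the set of colours $\kappa$ such that $\Phi_\kappa$ contains no special value. Along a $C_0$-journey, no $\beta$ has a special centre. Call $C \subseteq C_0$ \emph{large} if it omits at most one element of $C_0$. By Lemmas~\ref{lem:colours} and~\ref{lem:count}, a large set has at least $m-16k-1 > m/2 > k$ elements.

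\begin{lemma}
\label{lem:nosignal}
Suppose that the run of a narrow term on a framed trace reaches $c$ with centre $-d$, where $(c,d)$ lies in a full proper $C$-class and $C$ is large. Whenever this run later meets a watched configuration, its centre is special.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:dichotomy}(i) we can insert at $c$ a journey to a configuration with a spin about the centre, any number of copies of that spin, and a journey back to $(c,d)$. These insertions preserve the centre and produce every slope in $H$. So (S1) holds. \qed
\end{proof}

\subsection{Marks}

In the following definitions we consider a realisation of a string, with centres given by a frame. Journeys always begin at phase $0$, and their colours refer to the offset $d$ for which $-d$ is the centre.

\begin{definition}[Sites]
A call $\alpha^n\alpha$ beginning at centre $z$ is a \emph{site} if the expression being called also has a trace $\alpha^i\beta\alpha^j\alpha$ with $i \geq 1$, such that $z \cdot \alpha^n = z \cdot \alpha^i\beta\alpha^j$ and $z+i$ is not risky. We fix such a trace and call it the \emph{variant} of the site. The \emph{position} of the site lies $i$ steps after the beginning of the call.
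\end{definition}
Note that $i \leq n < N$, so the position lies within the call.

\begin{definition}[Marked journeys]
A journey $V$ occurring in a realisation is \emph{marked} if one of the following holds.
\begin{enumerate}[label=(M\arabic*),leftmargin=3em]
\item $V$ ends with a $C$-generic journey $V'$, for a large $C$. There is no cut in $V'$, endpoints included, so that $V'$ lies inside one call. At the beginning of $V'$, the expression being called has a spin about the centre.
\item $V$ ends with a stretch of $\alpha$'s that contains $2m$ sites. Their positions are more than $2N$ away from each other and from both ends of the stretch.
\end{enumerate}
The call in (M1) and the sites in (M2) are the \emph{distinguished} calls.
\end{definition}

\begin{lemma}
\label{lem:renewal}
Let $\mathcal K$ be a full proper $C_0$-class of a narrow term of the rule. From each state of $\mathcal K$ there is a $C_0$-journey $VW$ back to that state, such that $W$ is $C_0$-generic and the calls made by the term make $V$ marked.
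\end{lemma}
\begin{proof}
It suffices to find $V$, because any $C_0$-generic journey can then be extended to return to the given state.

Travel to a state $(c,d) \in \mathcal K$ for which the subtree of $L := L(c)$ is as small as possible. If a $C_0$-journey from there meets $(L,\beta)$ at centre $z$, then $\Ph(L,\beta) = z+H$ by~\eqref{eq:flow}. This determines $z$, and hence the colour of the current tour. Remove that colour, if there is one, from $C_0$ to obtain a large set $C$. By Lemma~\ref{lem:loop} and minimality, every $C$-journey from $(c,d)$ stays in the subtree of $L$ and ends on the $\alpha$-cycle of $c$.

Choose a tour $\theta$ with colour in $C$ and a block $B$ that extends it as a chain. For each colour we can give the $\beta$ of $B$ any of $m+1$ centres, and different colours give different centres. As $|C|(m+1) > km$, we may assume that this centre is not risky. Both $c' := c \cdot \theta$ and $c' \cdot B$ lie on the $\alpha$-cycle of $c$, so $c' \cdot B\alpha^i = c'$ for some $i$. The word $B\alpha^i$ permutes $\Ph(c')$, and is therefore a spin of $c'$ about the centre.

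If $L$ belongs to a substituted expression, we follow $\theta$ by a $C$-generic journey and obtain (M1).

Otherwise $L$ is a loop of the term itself, and each round of the $\alpha$-cycle consists of complete calls. Consider the run from $c'$ on $B\alpha\alpha\cdots$. It visits $(L,\alpha)$ both before and after the $\beta$, and by Lemma~\ref{lem:nosignal} it has no cut at the $\beta$. So the $\beta$ lies inside a call that begins on the cycle and ends at an $\alpha$. This call and the corresponding call of the $\alpha$-cycle lead from the same full configuration to the same live configuration. By~\eqref{eq:flow} they send the centre to the same value. Thus every round of the cycle contains a site. Appending sufficiently many copies of $\alpha^N$ to the last block of $\theta$, we obtain (M2). \qed
\end{proof}

Now fix a frame $(\gamma,\gamma',x_0,y_0)$ and a word $u$ witnessing that $s \leq t$ is critical. Let $Y$ be the set of final phases of the framed traces of $t$, so that $|Y| \leq m$.

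\begin{definition}[Safe and marked strings]
A string from $\gamma$ to $\gamma'$ is \emph{safe} if all its realisations have their final phase in $Y$. It is \emph{marked} if it has a realisation
\begin{equation}
\label{eq:marked}
w = u\,V\,W\,Z\,w',
\end{equation}
where $V$ is a marked journey, $W$ is a $C_0$-generic journey, $Z$ is an $H$-generic journey, and $w'$ begins with $\alpha$.
\end{definition}

Inserting the spin of (M1), or replacing a site of (M2) by its variant, gives another realisation of the same string. It preserves the later centres, and multiplies the difference between phase and centre by $g$. Doing this $0,\ldots,m-1$ times yields:
\begin{itemize}[leftmargin=2.5em]
\item[$(\ast)$] A marked string has $m$ realisations that agree from the end of $V$ onwards, including the current call and its configuration. Their phases there form the set $z+H$, where $z$ is the centre.
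\end{itemize}

\subsection{Rewriting a marked string}

\begin{lemma}
\label{lem:step}
Let $l \leq r$ be a premiss, let $\lambda \in G(l)$, and let $\pi \diamond \lambda \diamond \pi'$ be marked. If all strings in $\pi \diamond G(r) \diamond \pi'$ are safe, then one of them is marked.
\end{lemma}
\begin{proof}
Let $w$ be as in~\eqref{eq:marked}, and let $v$ be the segment that realises $\lambda$. It is a trace of $l$, and hence of $r$. We give $l$ and $r$ the frame formed by the first and last atoms of $v$, and the centre $x$ and phase $y$ at its beginning. Let $x'$ be the centre at its end.

As $\sem{l} \subseteq \sem{r}$, the string $\pi \diamond \lambda \diamond \pi'$ is safe. By $(\ast)$, we have $Y = z+H$ for the final centre $z$ of $w$. Replacing $v$ by any framed trace of $r$ gives a realisation of a safe string, so that trace sends $y$ into $x'+H$. Thus $l$ and $r$ are narrow. By~\eqref{eq:flow}, a configuration $c$ that either of them meets on $v$ at centre $z'$ satisfies $\Ph(c) \subseteq z'+H$. In particular, the classes that they reach along $v$ are proper.

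We first prove the following claim.
\begin{quote}
Suppose that, at the end of $V$ or of $W$, the run of $r$ on $v$ is in a $C$-class for a large $C$, and the configuration of $l$ is full. Then this class is full.
\end{quote}
Suppose not. By Lemma~\ref{lem:dichotomy}(ii), the run of $r$ continues through every journey and arrives in a configuration that is not full. So $v$ extends to the end of $Z$. Let $u'$ be the part of $v$ consumed up to there. As $Z$ is $H$-generic, after $u'$ the expression $l$ is in a proper $H$-class, and this class is full. This gives (C2) and (C3) for $l \leq r$ and $u'$, and we have already seen (C1) and (C4). So the premiss is critical, contrary to assumption. This proves the claim.

If $\lambda$ contains no distinguished call, we simply replace it by the parse of $v$ by $r$. Three cases remain.

\medskip\noindent
\emph{Case 1: $\lambda$ contains the call of (M1).} Because of the spin, $l$ is full at the end of $V$. Since $V'$ is $C$-generic, $r$ is then in a state $(c,d)$ of a $C$-class $\mathcal K$. By the claim, $\mathcal K$ is full.

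Suppose first that $v$ extends to the end of $W$. There $r$ is in a full proper $C_0$-class. Insert at that position the journey $\tilde V\tilde W$ given by Lemma~\ref{lem:renewal}. The enlarged segment is a framed trace of $r$. Replacing $\lambda$ by its parse gives a string that is marked by the realisation $u\,(VW\tilde V)\,\tilde W\,Z\,w'$.

Suppose now that $v$ ends earlier. Let $U$ be a non-empty $C$-journey from $(c,d)$ to itself, and insert $U^n$ at the end of $V$. The result is a framed trace of $r$. By Lemma~\ref{lem:nosignal}, all its cuts from the point of insertion onwards carry the atom $\alpha$. A term that sees only $\alpha$ at its cuts either ends within $k$ calls or never ends. As $n$ is arbitrary, there is no cut in $U$, endpoints included.

By Lemma~\ref{lem:dichotomy}(i) we can let $U$ consist of a journey to a configuration $c'$ with a spin about the centre, followed by a $C$-generic journey back to $(c,d)$. The latter begins with $\alpha^N$ and has no cut. So $L(c')$, and with it the spin, lies inside the expression being called. Inserting $U$ and taking the parse by $r$ thus makes $VU$ satisfy (M1).

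\medskip\noindent
\emph{Case 2: $\lambda$ contains a site of (M2), and $v$ has no $\beta$ after it.} No trace ends in $\alpha^{N+1}$. Hence $v = \alpha^n\alpha$ with $n<N$, and $\lambda$ contains only one of the sites. Substituting its variant gives a second trace $\tilde v = \alpha^i\beta\alpha^j\alpha$ of $l$, and so of $r$, that also sends $x$ to $x'$. Since $x+i$ is not risky, the run of $r$ on $\tilde v$ has no cut at $\beta$.

The runs of $r$ on $v$ and $\tilde v$ agree until they arrive at position $i$. So the call that contains $\beta$ in $\tilde v$ has a counterpart in $v$, beginning at the same position. The two calls end at the same outer point with the atom $\alpha$. After that both runs consume the same number of $\alpha$'s and end at centre $x'$. So the two calls send the centre to the same value. The parse of $v$ by $r$ therefore has a site at the same position as before, and (M2) is preserved.

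\medskip\noindent
\emph{Case 3: $\lambda$ contains a site of (M2), and $v$ has a $\beta$ after it.} Now each of the $2m$ sites belongs to $\pi$ or to $\lambda$. We show that, whenever the run of $l$ on $v$ meets a watched configuration after $V$, its centre is special.
\begin{enumerate}[label=(\alph*)]
\item If at least $m$ sites belong to $\lambda$, their variants show that (S1) holds.
\item Otherwise at least $m$ sites belong to $\pi$, so $\pi$ has realisations ending in every phase in $x+H$. By safety, every framed trace of $l$ maps $x+H$ onto $x'+H$, and hence $x$ to $x'$. It follows that for each live $c$ all maps in $A(c)$ agree on $x$. The site in $\lambda$ provides two distinct maps, so (S2) holds.
\end{enumerate}
Let $o$ be the outer point reached after the last site. At the end of $V$ the run of $l$ is on the $\alpha$-cycle through $L_o$. By Lemma~\ref{lem:loop} it cannot end before it meets $L_o$ with an atom other than $\alpha$. No $\beta$ in $W$ has a special centre, so $v$ extends to the end of $W$. There $l$ and $r$ are both in proper $C_0$-classes.

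The class of $l$ is full. In situation (a) this follows from the variants. In situation (b), Lemma~\ref{lem:dichotomy}(ii) would otherwise give a state $(c,d)$ and a block $B$ with $c \cdot B = c$. Then $A(c)$ would contain maps sending $x$ to $-d$ and to $-gd$, which is impossible. By the claim, the class of $r$ is full as well. We finish with Lemma~\ref{lem:renewal}, as in the first half of Case~1. \qed
\end{proof}

\begin{proposition}
\label{prop:rules}
Consider an instance of a $\kat$-sound rule of size at most $k$, with all sides in $\mathcal E$ and with valid premisses. If its conclusion is critical, then so is one of its premisses.
\end{proposition}
\begin{proof}
Otherwise we are in the setting of this section. Let $\mathcal S$ consist of all strings, except those from $\gamma$ to $\gamma'$ that are unsafe or marked.

Strings in $G(t)$ from $\gamma$ to $\gamma'$ are safe by the definition of $Y$. If one were marked, then by $(\ast)$ the configuration of $t$ after $uV$ would be full, contradicting (C4). So $G(t) \subseteq \mathcal S$.

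Suppose $\pi \diamond G(r) \diamond \pi' \subseteq \mathcal S$ for a premiss $l \leq r$. A string from $\gamma$ to $\gamma'$ in $\pi \diamond G(l) \diamond \pi'$ is then safe because the premiss is valid, and unmarked by Lemma~\ref{lem:step}. So Lemma~\ref{lem:closure} gives $G(s) \subseteq \mathcal S$.

By (C2), however, $s$ has a framed trace $uW_0Zw'$, where $W_0$ is $C_0$-generic, $Z$ is $H$-generic and $w'$ begins with $\alpha$. By (C1) and (C3), after $uW_0$ it is in a full proper $C_0$-class. Inserting there the journey of Lemma~\ref{lem:renewal} gives a framed trace of $s$ with a marked parse, a contradiction. \qed
\end{proof}

\section{Incompleteness and complexity}
\label{sec:main}

\begin{theorem}[Incompleteness]
\label{thm:main}
For every $k$, the inequality $e_k \leq f_k$ is valid, but it is not derivable from the valid equations by $\kat$-sound rules of size at most $k$.
\end{theorem}
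\begin{proof}
Validity is Lemma~\ref{lem:valid}. Suppose there is a derivation, and let $\mathcal E$ be the set of sides of its inequalities. By induction along the derivation, using Lemma~\ref{lem:equations} and Proposition~\ref{prop:rules}, none of these inequalities is critical. This contradicts Lemma~\ref{lem:iscritical}. \qed
\end{proof}

Since $\mathsf{SGKAT}$ is complete~\cite{RKS24}, each $e_k \leq f_k$ has a cyclic proof. So no finite system of $\kat$-sound rules admits a translation of all cyclic $\mathsf{SGKAT}$-proofs.

\begin{remark}
Additional primitive programs or tests in the derivation make no difference. Substituting $p$ for the former and $0$ for the latter preserves valid equations and rule instances.
\end{remark}

\begin{corollary}
\label{cor:main}
Let $\mathcal V$ be a class of ordered algebras in the signature of $\gkat$ that is defined by finitely many universal first-order sentences and contains every $*$-continuous $\kat$. Then some member of $\mathcal V$ satisfies all valid equations and refutes a valid inequality.
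\end{corollary}
\begin{proof}
Write the sentences as clauses. The $*$-continuous $\kat$s are closed under finite products, including the empty one. So each clause can be strengthened to one with exactly one positive literal that still holds in all of them: otherwise the product of a counterexample for each positive literal would refute the clause. This gives finitely many $\kat$-sound rules that imply the sentences.

Let $k$ bound the sizes of these rules and of transitivity and monotonicity. Take the algebra of the languages $\sem{e}$, and let $\sem{e}$ be below $\sem{f}$ when $\vdash_k e \leq f$. This is a well-defined partial order, and the resulting ordered algebra lies in $\mathcal V$. It satisfies all valid equations, and refutes $e_k \leq f_k$ by Theorem~\ref{thm:main}. \qed
\end{proof}

Two loops that divide the same input differently also account for the complexity of inclusion.

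\begin{proposition}
\label{prop:nl}
For any fixed set of at least two primitive tests, language inclusion of $\gkat$-expressions is $\mathsf{NLOGSPACE}$-complete.
\end{proposition}
\begin{proof}
Membership is shown in~\cite{RKS24}. As $\mathsf{NLOGSPACE}$ is closed under complement, it suffices to reduce from non-reachability in directed graphs. Identify the vertices with distinct words over $\{\alpha,\beta\}$ of a common positive, logarithmic length. Let $v_0$ be the source and $v_1$ the target.

The expression $e$ consumes $v_0$ and then, while the atom is not $\omega$, consumes a word $vv'$ such that $(v,v')$ is an edge. The expression $f$ is a loop with guard $\overline\omega$, whose body first consumes a vertex $v$. If the next atom is $\omega$, the body succeeds exactly when $v \neq v_1$. Otherwise it consumes a second vertex $v'$, succeeds if $v'=v$, and executes $p^{(\overline\omega)}$ if not.

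Both expressions can be built from decision trees in logarithmic space. A trace of $e$ fails to be a trace of $f$ exactly when its edges form a path from $v_0$ to $v_1$. \qed
\end{proof}

\section{Conclusion and future work}

We have shown that the valid inclusions between while programs do not follow from finitely many laws of $\kat$ stated in the language of while programs, even when all valid equations are given. In full $\kat$ finitely many laws do suffice. A finite universal definition of `an ordered $\gkat$' that is complete for inclusion must therefore either extend the signature or exclude some $\kat$s.

The second possibility is not settled by our proof, because the $\kat$ of Lemma~\ref{lem:closure} need not be relational. Is there a finite complete set of rules for inclusion that is sound only for relations, or only for partial functions?

Our theorem also makes no claim about axiomatising equivalence alone. By Lemma~\ref{lem:equations} the obstruction used here never occurs in a valid equation, so that problem calls for different methods.

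\end{document}
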